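\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{fact}[tw]{Fact}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Ef}{\mathcal F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Yu}{\mathcal U}
\newcommand{\Vee}{\mathcal V}
\newcommand{\Oh}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\Qyu}{\mathbb Q}
\newcommand{\Q}{\mathrm Q}
\newcommand{\ps}{\mathrm s}
\newcommand{\subs}{\subseteq}
\newcommand{\sups}{\supseteq}
\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bal}{\mathrm B}
\newcommand{\clbal}{\overline{\mathrm B}}
\newcommand{\cl}{\operatorname{cl}}
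\newcommand{\id}{\operatorname{id}}
\newcommand{\cld}{\operatorname{Cld}}
\newcommand{\bcl}{\operatorname{Bd}}

\title{Hilbert manifolds and pseudo-interiors in Hausdorff hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cld_H(X)$ be the space of nonempty closed subsets of a metric space $X$ with the Hausdorff metric topology, and let $\kappa$ be an uncountable cardinal. We prove that an open subset of $\cld_H(X)$ is an $\ell_2(\kappa)$-manifold if and only if it is completely metrizable, locally connected, and of local weight $\kappa$ at every point. In particular, for all $m\goe1$, every nonseparable component of $\cld_H(\Rm)$ is homeomorphic to $\ell_2(2^{\aleph_0})$. We also give a local condition which recognizes pseudo-interiors in the hyperspace $\bcl_H(X)$ of bounded closed subsets of a proper geodesic space. It shows that $\bcl(D)$ lies in $\bcl_H(\Rm)$ as the punctured pseudo-interior lies in the punctured Hilbert cube exactly when $D$ is a dense $G_\delta$ set with dense complement. These results extend both main theorems of a paper of Kubi\'s and Sakai and answer its three open questions.
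\end{abstract}

\maketitle

\section*{Introduction}

For a metric space $X=\pair Xd$, let $\cld(X)$, $\bcl(X)$ and $\exp(X)$ be the families of its nonempty closed, bounded closed and compact subsets. They carry the topology of the Hausdorff metric $d_H$, which may take the value $\infty$; a subscript $H$ is a reminder of this. We write $\approx$ for ``is homeomorphic to'', $\Q=[-1,1]^\omega$ for the Hilbert cube, $\ps=(-1,1)^\omega$ for its pseudo-interior, and $\ell_2(\kappa)$ for the Hilbert space of weight $\kappa$.

Much is known about $\exp(X)$. Curtis and Schori \cite{CS} proved that it is a Hilbert cube for every nondegenerate Peano continuum. Curtis \cite{Cu1,Cu2} determined when it is homeomorphic to $\ell_2$ or to $\Q\setminus0$, and Koshino \cite{Ko} determined when it is a nonseparable Hilbert space. For $\cld_H(X)$ and $\bcl_H(X)$, sufficient conditions for being an absolute neighborhood retract (ANR) were found in \cite{CK,KuSaY}, and Banakh and Voytsitskyy \cite{BV1} gave a characterization. In \cite{BV2} they also characterized when these spaces are homeomorphic to $\ell_2$, in which case all the sets involved are totally bounded. Nonseparable Hilbert spaces have been recognized among two related kinds of hyperspaces of Banach spaces: those with the Attouch--Wets topology \cite{BKS}, and those consisting of convex sets \cite{BHS}.

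The work closest to ours is that of Kubi\'s and Sakai \cite{KS}, which has two main results. Theorem 5.1 there states that $\pair{\bcl(\Rm)}{\Ef}\approx\pair{\Q\setminus0}{\ps\setminus0}$ when $\Ef$ consists of the nowhere dense sets, the perfect sets, the Cantor sets or the null sets. The same holds for $\Ef=\bcl(D)$ when $D$ is a dense $G_\delta$ set with dense complement and, if $m>1$, has the form $D'\times\R$. Theorem 6.1 there, a partial answer to \cite[Problem 4]{KuSaY}, states that a nonseparable component of $\cld_H(\R)$ is homeomorphic to $\ell_2(2^{\aleph_0})$ if it contains neither $\R$ nor a half-line. The authors ask whether the product assumption on $D$ can be dropped, whether the three excluded components are Hilbert spaces, and whether $\cld_H(\Rm)\setminus\bcl(\Rm)$ is an $\ell_2(2^{\aleph_0})$-manifold for $m>1$. We answer all three questions affirmatively, by means of two general theorems.

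Our principal result, Theorem \ref{main}, concerns an arbitrary metric space $X$ and an arbitrary uncountable cardinal $\kappa$. It says that \emph{an open subset of $\cld_H(X)$ is an $\ell_2(\kappa)$-manifold if and only if it is completely metrizable, locally connected, and of local weight $\kappa$ at every point}. Among its consequences are the following:
\begin{itemize}
\item if $X$ is a Polish space with an almost convex metric, for example $\Rm$, then every component of $\cld_H(X)$ other than $\bcl(X)$ is homeomorphic to $\ell_2(2^{\aleph_0})$;
\item if $X$ is an infinite-dimensional Banach space of weight $\tau$, then every component of $\cld_H(X)$ is homeomorphic to $\ell_2(2^\tau)$;
\item the complete spaces $X$ with $\cld_H(X)\approx\ell_2(\kappa)$, or with $\bcl_H(X)\approx\ell_2(\kappa)$, can be described in terms of $X$ alone.
\end{itemize}
The last item is a nonseparable counterpart of \cite{BV2}.

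The other result, Theorem \ref{pairs}, replaces $\Rm$ by any nondegenerate proper geodesic space, and replaces the list of families in \cite[Theorem 5.1]{KS} by a single local condition. It covers $\bcl(D)$ for every dense $G_\delta$ set $D$ with dense complement. That $\bcl_H(D)\approx\ell_2$ for such $D$ follows already from \cite{BV2}. What is new is its position in $\bcl_H(X)$, which does not follow from its topological type: a homotopy dense copy of $\ell_2$ in $\Q$ need not be placed like $\ps$ \cite{vM}.

As in \cite{KS}, we record information in a closed set by means of isolated points and convergent sequences. In \cite{KS} these are placed in gaps of the set or beyond its extremities, which accounts for the restrictions above. We instead thicken the set and cut holes in it, so that room is available near any of its points.

\section{Preliminaries}

Maps are continuous, and weights are infinite cardinals by convention. The \emph{local weight} of a space at a point is the least weight of a neighborhood of that point. For $A\subs X$, let $\bal(A,r)=\{x:d(x,A)<r\}$ and $\clbal(A,r)=\{x:d(x,A)\loe r\}$. Open balls in $\cld_H(X)$ are written $\bal_H(A,r)$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. For dense $D\subs X$, we identify $\bcl(D)$ with $\{A\in\bcl(X):A=\cl(A\cap D)\}$. A subset $S$ of a space $M$ is \emph{homotopy dense} if some homotopy $h\colon M\times[0,1]\to M$ with $h_0=\id$ maps $M\times(0,1]$ into $S$.

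An \emph{$\eta$-chain} is a finite sequence whose consecutive points are at distance less than $\eta$. Two points of $X$ lie in the same \emph{chain component} if they are joined by an $\eta$-chain for every $\eta>0$. Let $X_r$ be the union of all chain components of diameter greater than $r$. Then
\begin{equation}\label{annulus}
x\in X_r,\ \ 0<a<b\loe r/2\quad\Longrightarrow\quad a<d(x,y)<b\ \text{ for some }y\in X.
\end{equation}
Indeed, follow a $(b-a)$-chain from $x$ to a point at distance greater than $r/2$, and stop at the first point outside $\clbal(x,a)$.

Given a metric space $M$ and a map $\alpha\colon M\to(0,1)$, a map $g$ into $M$ is \emph{$\alpha$-close} to $f$ if $d(g(z),f(z))<\alpha(f(z))$ for all $z$. We use Toru\'nczyk's theorem \cite{To1,To2} in the form given in \cite[Theorem 3.1]{BZ} and \cite[Theorem 2.1]{Ko}, applied to each component.

\begin{fact}\label{tor}
Let $M$ be a completely metrizable ANR all of whose components have weight $\kappa$. Then $M$ is an $\ell_2(\kappa)$-manifold if and only if the following hold for every map $\alpha\colon M\to(0,1)$.
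\begin{enumerate}
\item[(T1)] There are maps $f_k\colon M\to M$, $k\in\omega$, which are $\alpha$-close to $\id$ and whose images form a locally finite family.
\item[(T2)] For every $n\in\omega$ and all maps $\phi_\xi\colon[0,1]^n\to M$, $\xi<\kappa$, there are maps $g_\xi$, $\alpha$-close to $\phi_\xi$, whose images form a discrete family.
\end{enumerate}
\end{fact}

The next fact is part of \cite[Theorem 3]{BV1}, with the parameter interval rescaled.

\begin{fact}\label{traces}
Let $\Ha$ be a locally connected open subset of $\cld_H(X)$ which contains all nonempty closed subsets of its members. Then $\Ha$ is an ANR. Moreover, for each $Y\in\Ha$ there are $\eps_0>0$ and a nondecreasing function $\sigma\colon[0,\infty)\to[0,\infty)$ with $\lim_{t\to0}\sigma(t)=0$ which have the following property. For all $x,y\in Y$ with $d(x,y)<\eps_0$ there is $p_{xy}\colon\Qyu\cap[0,1]\to X$ such that $p_{xy}(0)=x$, $p_{xy}(1)=y$ and
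$$d(p_{xy}(q),p_{xy}(q'))\loe\sigma\big(|q-q'|\,d(x,y)\big)\quad\text{for all }q,q'.$$
\end{fact}

A subspace of $\cld_H(X)$ which is closed under finite unions is a Lawson semilattice. Thus \cite[Theorem 5.1]{KSY} gives:

\begin{fact}\label{lawson}
A connected, locally path-connected subspace of $\cld_H(X)$ which is closed under finite unions is an absolute retract (AR).
\end{fact}

A metric is \emph{almost convex} if, whenever $a,b>0$ and $d(x,y)<a+b$, some $z$ satisfies $d(x,z)<a$ and $d(z,y)<b$.

\begin{fact}\label{known}
\begin{enumerate}
\item[(i)] If $d$ is almost convex, then $\bcl_H(X)$ is an AR \cite{CK} and $\cld_H(X)$ is an ANR \cite{KuSaY}. Also, $\pair At\mapsto\clbal(A,t)$ is continuous on $\bcl_H(X)\times[0,1]$, and $\bcl(D)$ is homotopy dense in $\bcl_H(X)$ for every dense $D\subs X$ \cite[Proposition 3.1, Corollary 3.2]{KS}.
\item[(ii)] If $d$ is complete, then $\cld_H(X)$ is completely metrizable. If $X$ is Polish, with completion $\tilde X$, then $\bcl(X)$ is $G_\delta$ in $\bcl_H(\tilde X)$ \cite[Proposition 2.2]{KS}. Applied to the metric $\min\{d,1\}$, this shows that $\cld_H(X)$ is completely metrizable for Polish $X$ as well.
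\end{enumerate}
\end{fact}

The last fact is \cite[Theorem 4.2]{KS}, applied to the $Z_\sigma$-set $M\setminus S$.

\begin{fact}\label{strict}
Let $M\approx\Q$ (resp.\ $M\approx\Q\setminus0$), and let $S$ be a homotopy dense $G_\delta$ subset of $M$. Suppose that there is a homotopy $\phi\colon M\times[0,1]\to M$ with $\phi_0=\id$ such that, for $t,t'>0$, we have $\phi(x,t)\notin S$, and $\phi(x,t)=\phi(x',t')$ implies $x=x'$. Then $\pair MS\approx\pair\Q\ps$ (resp.\ $\pair MS\approx\pair{\Q\setminus0}{\ps\setminus0}$).
\end{fact}

\section{Cutting holes}

Intersection is not a continuous operation on $\cld_H(X)$. It becomes continuous when the part being removed lies deep inside the set, and both of our theorems rest on this observation.

\begin{lm}\label{holes}
Let $\theta\colon Z\to\cld_H(X)$ be a map and $\{V_j\}_{j\in J}$ a locally finite open cover of $Z$. Suppose that sets $N_j\subs X$, numbers $\delta_j>0$ and maps $P_j\colon Z\to\cld_H(X)$ satisfy:
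\begin{enumerate}
\item[(a)] $\bal(N_j,2\delta_j)\subs\theta(z)$ for $z\in V_j$;
\item[(b)] $\bal(N_j,2\delta_j)\cap\bal(N_{j'},2\delta_{j'})=\emptyset$ if $j\ne j'$ and $V_j\cap V_{j'}\ne\emptyset$;
\item[(c)] $P_j(z)$ contains $X\setminus\bal(N_j,\delta_j)$ and meets $\bal(x,\delta_j)$ for each $x\in N_j$;
\item[(d)] $P_j(z)=X$ outside a closed subset of $Z$ contained in $V_j$.
\end{enumerate}
Then $g(z)=\theta(z)\cap\bigcap_jP_j(z)$ defines a map $g\colon Z\to\cld_H(X)$. If $z\in V_j$, then $g(z)$ agrees with $P_j(z)$ on $\bal(N_j,2\delta_j)$. Outside $\bigcup\{\bal(N_j,\delta_j):z\in V_j\}$, it agrees with $\theta(z)$. Moreover,
$$d_H(g(z),\theta(z))\loe2\max\{\delta_j:z\in V_j\}.$$
\end{lm}

\begin{proof}
The description of $g(z)$ is immediate from (a)--(d). Together with (c), it shows that $g(z)\ne\emptyset$ and gives the estimate.

To check continuity at $z_0$, let $J_0=\{j:z_0\in V_j\}$ and $0<\eta<\min_{j\in J_0}\delta_j/2$. Choose a neighborhood $W\subs\bigcap_{j\in J_0}V_j$ of $z_0$ on which $P_j=X$ for $j\notin J_0$, and whose images under $\theta$ and under $P_j$, $j\in J_0$, have diameter less than $\eta$. Let $z,z'\in W$ and $x\in g(z)$.

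If $d(x,N_j)<\frac32\delta_j$ for some $j\in J_0$, choose $x'\in P_j(z')$ with $d(x,x')<\eta$. Then $x'\in\bal(N_j,2\delta_j)$, so $x'\in g(z')$. Otherwise choose $x'\in\theta(z')$ with $d(x,x')<\eta$. This point lies in no $\bal(N_j,\delta_j)$ with $j\in J_0$, so again $x'\in g(z')$. By symmetry, $d_H(g(z),g(z'))\loe\eta$.
\end{proof}

We shall often fix a closed cover $\{F_j\}$ of a metrizable space $Z$ with $F_j\subs V_j$. By \emph{cut-off functions} we then mean maps $\tau_j\colon Z\to[0,1]$ such that $\tau_j=0$ on $F_j$ and $\tau_j=1$ outside a closed subset of $Z$ contained in $V_j$.

\section{Pseudo-interiors of $\bcl_H(X)$}

In this section $X$ has more than one point and is proper and geodesic. That is, closed balls are compact, and any two points are the ends of an isometric copy of a segment. By \cite{CS,Cu2}, the space $\bcl_H(X)=\exp(X)$ is homeomorphic to $\Q$ if $X$ is compact, and to $\Q\setminus0$ otherwise. We call $\Ef\subs\bcl(X)$ a \emph{pseudo-interior} if $\pair{\bcl(X)}\Ef$ is homeomorphic to $\pair\Q\ps$ or to $\pair{\Q\setminus0}{\ps\setminus0}$, respectively.

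\begin{tw}\label{pairs}
Let $\Ef$ be a homotopy dense $G_\delta$ subset of $\bcl_H(X)$. Suppose that every nonempty open subset of $X$ contains a nonempty compact set $K$ which is not a relatively open subset of any member of $\Ef$. Then $\Ef$ is a pseudo-interior.
\end{tw}

The families of nowhere dense, null, perfect and Cantor subsets of $\Rm$ are shown in \cite{KS} to be homotopy dense $G_\delta$ sets. For the first two we can take $K$ to be a closed ball, and for the other two a singleton. The remaining case of \cite[Theorem 5.1]{KS} is contained in the following corollary, which answers \cite[Question 1]{KS}.

\begin{wn}
For a dense set $D\subs X$, the space $\bcl(D)$ is a pseudo-interior if and only if $D$ is $G_\delta$ and $X\setminus D$ is dense. In particular,
$$\pair{\bcl(\Rm)}{\bcl(\nu^m_k)}\approx\pair{\Q\setminus0}{\ps\setminus0}\quad\text{for all }0\loe k<m,$$
where $\nu^m_k$ is the set of points of $\Rm$ with at most $k$ rational coordinates.
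\end{wn}

\begin{proof}
Let $D$ be $G_\delta$ with dense complement. By Fact \ref{known}, $\bcl(D)$ is a homotopy dense $G_\delta$ set. A point $x\notin D$ is not an isolated point of any member of $\bcl(D)$, so Theorem \ref{pairs} applies with $K=\{x\}$.

Conversely, a pseudo-interior is $G_\delta$ and has empty interior. The set $D$ is the preimage of $\bcl(D)$ under $x\mapsto\{x\}$, so it is $G_\delta$. If $D$ contained a nonempty open set $U$, the compact subsets of $U$ would form a nonempty open subset of $\bcl_H(X)$ contained in $\bcl(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
We construct a homotopy as in Fact \ref{strict}. Put $M=\bcl_H(X)$, $Z=M\times(0,1]$ and $\theta(A,t)=\clbal(A,t)$. Since $X$ is geodesic and nondegenerate, neither $X$ nor a closed neighborhood $\clbal(C,t)$ of a compact set, with $t>0$, has isolated points.

The space $Z$ is separable and locally compact. Hence it has a countable locally finite cover by nonempty relatively compact open sets $V_j$, each of which meets only finitely many others. We take the cover so fine that for each $j$ there is a nonempty open $U_j\subs X$ with $U_j\subs\theta(z)$ for all $z\in V_j$. Fix a closed shrinking $\{F_j\}$ and cut-off functions $\tau_j$. Choose distinct points $y_j\in U_j$, and then $\delta_j>0$ so small that
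\begin{itemize}
\item $\bal(y_j,2\delta_j)\subs U_j$, and $\delta_j\loe t$ for all $\pair At\in V_j$;
\item $4\delta_j\loe d(y_j,y_{j'})$ whenever $j'\ne j$ and $V_j\cap V_{j'}\ne\emptyset$.
\end{itemize}

Let $K_j\subs\bal(y_j,\delta_j/2)\setminus\{y_j\}$ be a compact set as in the hypothesis, and let $L_j$ be the closure of the set of its isolated points. Each $L_j$ is nowhere dense, because $X$ has no isolated points. By the Baire theorem, we can choose distinct points
$$x_j\in\bal(y_j,\delta_j/2)\setminus\Big(K_j\cup\bigcup_{j'}L_{j'}\Big).$$
Take an isometric embedding $\gamma_j\colon[0,l_j]\to\bal(y_j,\delta_j/2)\setminus K_j$ with $l_j>0$ and $\gamma_j(0)=x_j$.

Embed $M$ in $[3/4,1]^\omega$, and list the coordinate functions as $u_0,u_1,\dots$ so that each occurs infinitely often. Define
$$C_j(A)=\{x_j\}\cup\{\gamma_j(2^{-i}l_ju_i(A)):i\in\omega\}.$$
This compact set depends continuously on $A$. The intervals $2^{-i}[3/4,1]$ are disjoint, so for fixed $j$ the part of $C_j(A)$ in any neighborhood of $x_j$ determines $A$.

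Let $O_j=\cl(X\setminus\clbal(y_j,\delta_j/2))$, a set without isolated points. For $z=\pair At\in Z$ put
$$P_j(z)=O_j\cup\clbal\big(K_j\cup C_j(A),\,\delta_j\tau_j(z)\big).$$
Then $P_j$ is continuous, and $P_j(z)=X$ when $\tau_j(z)=1$. Lemma \ref{holes}, with $N_j=\{y_j\}$, gives a map $\phi\colon Z\to M$ with $d_H(\phi(A,t),A)\loe3t$. Setting $\phi(A,0)=A$ extends it to a homotopy.

Call $j$ \emph{full} at $z=\pair At\in Z$ if $\tau_j(z)=0$. The set of such indices is finite and nonempty. For full $j$ we have
\begin{equation}\label{full}
\phi(z)\cap\bal(y_j,\delta_j/2)=K_j\cup C_j(A).
\end{equation}
Since $K_j$ and $C_j(A)$ are disjoint and compact, $K_j$ is open in $\phi(z)$. Hence $\phi(z)\notin\Ef$.

It remains to recover $A$ from $\phi(z)$. Near each of its points, $\phi(z)$ coincides with $\theta(z)$ or with some $P_j(z)$. The set $\theta(z)$ has no isolated points, and neither has $P_j(z)$ unless $j$ is full. Therefore the isolated points of $\phi(z)$ are precisely those of the sets $K_j\cup C_j(A)$ with $j$ full. By the choice of the points $x_j$, an index $j$ is full at $z$ if and only if $x_j$ is an accumulation point of the isolated points of $\phi(z)$. So $\phi(z)$ determines the full indices. By \eqref{full}, it then determines $C_j(A)$ for such an index $j$, and hence $A$.
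\end{proof}

\section{Thickenings in locally connected hyperspaces}\label{thick}

From now on $X$ is an arbitrary metric space. Throughout this section, $\Yu$ is a locally connected open subset of $\cld_H(X)$. We first show that Fact \ref{traces} can be applied to its members.

\begin{lm}\label{hered}
The family $\Ha$ of all nonempty closed subsets of members of $\Yu$ is open and locally connected.
\end{lm}

\begin{proof}
Let $F$ be a nonempty closed subset of $A\in\Yu$, and let $\bal_H(A,3r)\subs\Yu$. Put $G=A\setminus\bal(F,2r)$. Since $d_H(F\cup G,A)\loe2r$, the ball $\mathcal N=\bal_H(F\cup G,r)$ lies in $\Yu$. The map $E\mapsto E\cup G$ sends $\bal_H(F,r)$ into $\mathcal N$, so $\bal_H(F,r)\subs\Ha$.

If $E\in\mathcal N$ and $c=d_H(E,F\cup G)$, then each $x\in E$ satisfies either $d(x,F)\loe c$ or $d(x,F)\goe2r-c$. Hence $\pi(E)=E\cap\bal(F,r)$ belongs to $\bal_H(F,r)$, and $d_H(\pi(E),\pi(E'))\loe d_H(E,E')$ whenever $d_H(E,E')<r-c$. Thus $\pi$ is a continuous left inverse of $E\mapsto E\cup G$. So $\bal_H(F,r)$ is homeomorphic to a retract of $\mathcal N$, and is therefore locally connected.
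\end{proof}

In particular, $\Yu$ is an ANR. Fix $A_0\in\Yu$, and choose $R_0>0$ with $Y=\clbal(A_0,R_0)\in\Yu$. Let $\eps_0$, $\sigma$ and $p_{xy}$ be given by Fact \ref{traces} for this $Y$. Take any $R>0$ such that
$$4R\loe\min\{R_0,\eps_0\}\quad\text{and}\quad\bal_H(A_0,2R)\subs\Yu,$$
and put $\Oh=\bal_H(A_0,R)$. Then $\bal(A,3R)\subs Y$ for each $A\in\Oh$. The functions $p_{xy}$ show that
\begin{equation}\label{same}
\text{points $x,y\in Y$ with $d(x,y)<4R$ lie in the same chain component.}
\end{equation}

For $A\in\Oh$ and $0<t\loe R/2$, define
\begin{gather*}
T(A,t)=\{p_{xy}(q):x,y\in X,\ q\in\Qyu\cap[0,1],\ 2d(x,A)+d(x,y)<(4-q)t\},\\
\Theta(A,t)=\cl T(A,t).
\end{gather*}
The inequality forces $d(x,A)<2t$, $d(y,A)<4t$ and $d(x,y)<4t$, so $p_{xy}$ is defined.

\begin{lm}\label{theta}
The function $\Theta\colon\Oh\times(0,R/2]\to\cld_H(X)$ is continuous and has the following properties:
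\begin{enumerate}
\item[(i)] $\bal(A,3t)\subs\Theta(A,t)\subs\clbal(A,2t+\sigma(4t))$;
\item[(ii)] if $0<\rho\loe t/2$ and $z\in\Theta(A,t)\cap X_{2\rho}$, then $\rho/2<d(z,z')<\rho$ for some $z'\in\Theta(A,t)$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) For the first inclusion take $x\in A$ and $q=1$. The second follows from $d(x,A)<2t$ and $d(p_{xy}(q),x)\loe\sigma(4t)$.

(ii) Choose $x,y,q$ as in the definition of $T(A,t)$ with $d(z,p_{xy}(q))<\rho/2$. The points $p_{xy}(q')$ with $q'\loe q$ lie in $T(A,t)$, and they include a $\rho/2$-chain from $p_{xy}(q)$ to $x$. If $d(z,x)\goe\rho$, let $z'$ be the first point of this chain outside $\clbal(z,\rho/2)$. If $d(z,x)<\rho$, then $\bal(z,\rho)\subs\bal(x,t)\subs\bal(A,3t)$, and \eqref{annulus} provides $z'$.

For continuity, let $\tau\in(0,1)$ be rational, and suppose that
$$2d_H(A,A')+4|t-t'|<\tau\min\{t,t'\}.$$
Let $x,y,q$ be as in the definition of $T(A,t)$. If $q\goe\tau$, then $2d(x,A')+d(x,y)<(4-q+\tau)t'$, so $p_{xy}(q-\tau)\in T(A',t')$. If $q<\tau$, we use instead $d(x,A')<2t+d_H(A,A')<3t'$, which gives $p_{xy}(0)=x\in\Theta(A',t')$. In both cases $p_{xy}(q)$ is within $\sigma(\tau\eps_0)$ of $\Theta(A',t')$. By symmetry, $d_H(\Theta(A,t),\Theta(A',t'))\loe\sigma(\tau\eps_0)$.
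\end{proof}

Property (ii) says that the part of a thickened set lying in large chain components is uniformly far from having isolated points. The next lemma creates isolated points at prescribed places.

\begin{lm}\label{isolate}
Let $Z$ be metrizable, and let $\theta\colon Z\to\Oh$, a locally finite open cover $\{V_j\}$ by nonempty sets, $N_j$ and $\delta_j\loe R$ satisfy {\rm(a)} and {\rm(b)} of Lemma \ref{holes}. Assume that $N_j$ is $2\delta_j$-separated, and let $\{F_j\}$ be a closed cover with $F_j\subs V_j$. Then there is a map $g\colon Z\to\cld_H(X)$ such that:
\begin{enumerate}
\item[(i)] $d_H(g(z),\theta(z))\loe2\max\{\delta_j:z\in V_j\}$;
\item[(ii)] $\theta(z)\setminus\bigcup\{\bal(N_j,\delta_j):z\in V_j\}\subs g(z)\subs\theta(z)$;
\item[(iii)] $g(z)\cap\bal(x,\delta_j)=\{x\}$ for $z\in F_j$ and $x\in N_j$.
\end{enumerate}
\end{lm}

\begin{proof}
By (a), $\bal(N_j,\delta_j)\subs Y$. For $u\in[0,1]$, let $\Pi_j(u)$ be the closure of
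$$\big(X\setminus\bal(N_j,\delta_j)\big)\cup\{p_{xy}(q):x\in N_j,\ y\in\bal(x,\delta_j),\ q\loe u\}.$$
Then $\Pi_j(0)=(X\setminus\bal(N_j,\delta_j))\cup N_j$ and $\Pi_j(1)=X$. Also, $d_H(\Pi_j(u),\Pi_j(u'))\loe\sigma(2|u-u'|\delta_j)$. Apply Lemma \ref{holes} with $P_j=\Pi_j\circ\tau_j$, where the $\tau_j$ are cut-off functions.
\end{proof}

Finally, we let the thickness depend on the set. A \emph{control function} is a $1$-Lipschitz map $\alpha\colon\Oh\to(0,1)$ with $\alpha(A)\loe R-d_H(A,A_0)$. Every map $\alpha'\colon\Oh\to(0,1)$ dominates one, namely
$$A\mapsto\inf_{E\in\Oh}\big(\min\{\alpha'(E),R-d_H(E,A_0)\}+d_H(A,E)\big).$$
Fix an increasing map $\psi\colon(0,1)\to(0,\infty)$ with $5\psi(a)+\sigma(4\psi(a))\loe a/2$; a piecewise linear one will do. For a control function $\alpha$, put
\begin{equation}\label{scale}
t(A)=\psi(\alpha(A))\loe R/10\quad\text{and}\quad\theta(A)=\Theta(A,t(A)).
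\end{equation}

\begin{lm}\label{control}
\begin{enumerate}
\item[(i)] If $d_H(E,\theta(A))\loe3t(A)$, then $d_H(E,A)\loe\alpha(A)/2$, and hence $E\in\Oh$.
\item[(ii)] If $d_H(E_n,\theta(A_n))\loe3t(A_n)$ and the sequence $(E_n)$ converges in $\Oh$, then $\inf_nt(A_n)>0$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (i) follows from Lemma \ref{theta}(i) and the choice of $\psi$. In (ii), part (i) gives $\alpha(E_n)\loe\frac32\alpha(A_n)$, and $\alpha(E_n)$ has a positive limit.
\end{proof}

\section{Nonseparable Hilbert manifolds in $\cld_H(X)$}

We now come to the principal result.

\begin{tw}\label{main}
Let $X$ be a metric space and $\kappa$ an uncountable cardinal. A nonempty open set $\Yu\subs\cld_H(X)$ is an $\ell_2(\kappa)$-manifold if and only if it is completely metrizable, locally connected, and of local weight $\kappa$ at every point.
\end{tw}

Before the proof, we derive some consequences.

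\begin{wn}\label{space}
If $\Yu$ satisfies the conditions of Theorem \ref{main}, is connected and is closed under finite unions, then $\Yu\approx\ell_2(\kappa)$. This applies to every open component of $\cld_H(X)$ which satisfies those conditions.
\end{wn}

\begin{proof}
By Fact \ref{lawson}, the manifold $\Yu$ is contractible, so it is homeomorphic to its model \cite{HS}. If $A$ belongs to a component, the map $E\mapsto A\cup E$ fixes $A$ and therefore sends that component into itself. Thus components are closed under finite unions.
\end{proof}

The case $X=\Rm$ of the next corollary answers \cite[Questions 2 and 3]{KS}. It also applies to every dense $G_\delta$ subset of $\Rm$.

\begin{wn}\label{polish}
Let $X$ be a Polish space with an almost convex metric. Then every component of $\cld_H(X)$ other than $\bcl(X)$ is open and homeomorphic to $\ell_2(2^{\aleph_0})$.
\end{wn}

\begin{proof}
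By Fact \ref{known}, $\cld_H(X)$ is a completely metrizable ANR, and the clopen set $\bcl(X)$ is one of its components. Since $X$ has at most $2^{\aleph_0}$ closed subsets, it suffices to show that each neighborhood of an unbounded set $A$ has weight at least $2^{\aleph_0}$.

Take an infinite $1$-separated set $N\subs A$ and $0<\delta<1/2$. The space $X$ is a single unbounded chain component, so \eqref{annulus} gives points $y_x$, $x\in N$, with $\delta/3<d(x,y_x)<2\delta/3$. The sets
$$(A\setminus\bal(N,\delta))\cup N\cup\{y_x:x\in N'\},\qquad N'\subs N,$$
lie within $\delta$ of $A$ and form a $\delta/3$-separated family.
\end{proof}

We can now extend \cite[Corollary 6.5]{KS}, by the method used there.

\begin{wn}
In each nonseparable component $\Ha$ of $\cld_H(\Rm)$, the subspaces of nowhere dense sets, of perfect sets and of null sets are homeomorphic to $\ell_2(2^{\aleph_0})$.
\end{wn}

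\begin{proof}
Let $U$ range over a countable base of nonempty open sets. A closed set $A$ is nowhere dense if and only if $U\not\subs A$ for each $U$. It is perfect if and only if, for each $U$, the set $A\cap U$ is empty or has at least two points. It is null if and only if $A\cap[-n,n]^m$ has measure less than $1/n$ for each $n\goe1$. Each of these countably many conditions defines an open set, or the union of a closed and an open set. So all three families are $G_\delta$.

The closed discrete sets are homotopy dense in $\cld_H(\Rm)$; see \cite{BV1} and \cite[Proposition 6.3]{KS}. Let $h$ witness this, and let $C\ni0$ be a Cantor set of measure zero. The homotopy $h(A,t)+tC$ shows that all three families are homotopy dense. Their complements in $\Ha\approx\ell_2(2^{\aleph_0})$ are thus countable unions of $Z$-sets, and removing such a union does not change the topological type \cite{AHW,Cut}.
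\end{proof}

For $S\subs X$, let $e(S)$ be the supremum of $2^{|N|}$ over all $N\subs S$ which are $r$-separated for some $r>0$; compare \cite{BC}. The AR conditions below are expressed in terms of chains in $X$ in \cite[Theorems 2 and 4]{BV1}, so part (i) is an intrinsic characterization.

\begin{wn}
\begin{enumerate}
\item[(i)] Let $X$ be a complete metric space and $\kappa>\aleph_0$. Then $\cld_H(X)$ (resp.\ $\bcl_H(X)$) is homeomorphic to $\ell_2(\kappa)$ if and only if it is an AR and $e(U)=\kappa$ for every nonempty open (resp.\ nonempty bounded open) set $U\subs X$.
\item[(ii)] If $X$ is an infinite-dimensional Banach space of weight $\tau$, then each component of $\cld_H(X)$, including $\bcl_H(X)$, is homeomorphic to $\ell_2(2^\tau)$.
\end{enumerate}
\end{wn}

\begin{proof}
Let $U^+=\{E\in\cld(X):E\subs U\}$. The nonempty subsets of an $r$-separated set form an $r$-separated family. The nonempty subsets of maximal $1/n$-separated subsets of $U$, $n\goe1$, are dense in $U^+$. Hence $U^+$ has weight $e(U)+\aleph_0$. As $U^+$ is a neighborhood of a singleton, the conditions in (i) are necessary.

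For $a\in A$, the ball $\bal_H(A,\eps)$ is contained in $\bal(A,\eps)^+$. It also contains an isometric copy of $\bal(a,\eps/8)^+$, by means of $E\mapsto E\cup(A\setminus\bal(a,\eps/2))$. So the condition on $e$ makes all local weights equal to $\kappa$, and Corollary \ref{space} proves (i).

In (ii), Riesz's lemma gives a $1/2$-separated subset of the unit ball of cardinality $\tau$. Thus $e(U)=2^\tau$ for all nonempty open $U$, and we conclude in the same way, using Fact \ref{known}.
\end{proof}

We turn to the proof of Theorem \ref{main}. Only sufficiency needs an argument, so assume that $\Yu$ satisfies the three conditions. Fix $A_0\in\Yu$ and use the notation of \S\ref{thick}, with $R$ so small that $\Oh$ has weight $\kappa$. Then $\Oh$ is a completely metrizable ANR whose nonempty open subsets all have weight $\kappa$. By Fact \ref{tor}, we have to verify (T1) and (T2) for $\Oh$, and it is enough to consider control functions $\alpha$.

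The first lemma turns the assumption on weights into a supply of places for holes.

\begin{lm}\label{supply}
Let $A\in\Oh$, $0<\eps\loe R$ and $\aleph_0\loe\mu<\kappa$. Then there are $r>0$ and an $r$-separated set $N\subs\bal(A,\eps)\cap X_r$ with $2^{|N|}>\mu$. In particular, $N$ is infinite.
\end{lm}

\begin{proof}
The ball $\bal_H(A,\eps)\subs\Yu$ has weight greater than $\mu$. So for some $r>0$ it contains a $4r$-separated family $\mathcal S$ with $|\mathcal S|>\mu$. Let $N$ be a maximal $r$-separated subset of $\bal(A,\eps)\cap X_r$.

Given distinct $E,E'\in\mathcal S$, we may assume that $d(y,E')>3r$ for some $y\in E$. There is $y'\in E'$ with $d(y,y')<2\eps$, so $y\in X_r$ by \eqref{same}. Hence some $x\in N$ satisfies $d(x,y)<r$, and then $d(x,E)<r<d(x,E')$. Thus $E\mapsto\{x\in N:d(x,E)<r\}$ is injective on $\mathcal S$.
\end{proof}

Call $A\in\cld(X)$ \emph{wide} if $A\cap X_r$ contains an infinite $r$-separated set for some $r>0$. When $X$ is connected, this just means that $A$ is not totally bounded. In the next proposition, the division of the cells into countably many classes is in the spirit of \cite{BZ}.

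\begin{prop}\label{wide}
If $A_0$ is wide and $R$ is small enough, then $\Oh$ is an $\ell_2(\kappa)$-manifold.
\end{prop}

\begin{proof}
Choose $r_0>0$ and distinct points $a_{k,i}\in A_0\cap X_{r_0}$, $k,i\in\omega$, which form an $r_0$-separated set. Assume $10R\loe r_0$, and put
$$G_k=\bigcup_{i\in\omega}\bal(a_{k,i},2R).$$
The sets $\bal(G_k,R)$ are pairwise disjoint, and $G_k\subs X_{r_0}$ by \eqref{same}. Fix a control function $\alpha$, with $t$ and $\theta$ as in \eqref{scale}.

\smallskip
\emph{Proof of} (T1). By Stone's theorem, $\Oh$ has arbitrarily fine locally finite open covers of the form $\Vee=\bigsqcup_{i\in\omega}\Vee_i$, where each $\Vee_i$ consists of pairwise disjoint nonempty sets. Pick $A_V\in V$ and put $t_V=t(A_V)$. We take $\Vee$ so fine that
$$d_H(A,A_V)<t_V/2\quad\text{and}\quad t_V/2<t(A)<2t_V\qquad\text{for }A\in V\in\Vee.$$
For $k\in\omega$ and $V\in\Vee_i$, choose $x_{k,V}\in A_V\cap\bal(a_{k,i},R)$. Then $\bal(x_{k,V},t_V)\subs\bal(a_{k,i},2R)$, and
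$$\bal(x_{k,V},t_V)\subs\bal(A,3t(A))\subs\theta(A)\quad\text{for }A\in V.$$
Distinct members of $\Vee$ which intersect belong to different families $\Vee_i$. So for each $k$, Lemma \ref{isolate} applies to $\theta$ with $N_V=\{x_{k,V}\}$, $\delta_V=t_V/2$ and any closed shrinking of $\Vee$. It gives a map $f_k$ such that, for all $A\in\Oh$:
\begin{enumerate}
\item $d_H(f_k(A),\theta(A))\loe2t(A)$;
\item $\theta(A)\setminus G_k\subs f_k(A)\subs\theta(A)$;
\item $f_k(A)\cap\bal(x,t(A)/4)=\{x\}$ for some $x\in\bigcup_i\bal(a_{k,i},R)$.
\end{enumerate}
By (1) and Lemma \ref{control}(i), $f_k$ maps $\Oh$ into $\Oh$ and is $\alpha$-close to $\id$. We claim that
\begin{equation}\label{apart}
d_H(f_k(A),f_l(A'))\goe c/32\quad\text{for }k\ne l,\quad\text{where }c=\min\{t(A),t(A')\}.
\end{equation}
Suppose not, and take $x$ as in (3). There is $z\in f_l(A')\subs\theta(A')$ with $d(x,z)<c/32$, and $z\in G_k\subs X_{r_0}$. Lemma \ref{theta}(ii), with $\rho=c/8$, gives $z'\in\theta(A')$ with $c/16<d(z,z')<c/8$. Since $d(x,z')<R$, the point $z'$ lies in $G_k$ and not in $G_l$. So $z'\in f_l(A')$ by (2). Hence there is $x'\in f_k(A)$ with $d(x',z')<c/32$. Then $0<d(x,x')<c/4$, contrary to (3).

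If $\{f_k[\Oh]\}_{k\in\omega}$ were not locally finite, some sequence $f_{k_n}(A_n)$ with distinct $k_n$ would converge in $\Oh$. By Lemma \ref{control}(ii), we would have $\inf_nt(A_n)>0$, which contradicts \eqref{apart}.

\smallskip
\emph{Proof of} (T2). Let $\phi_\xi\colon[0,1]^n\to\Oh$, $\xi<\kappa$, be maps. By recursion on $\xi$, we shall choose $k(\xi)\in\omega$ and a map $g_\xi$ such that, for all $z,z'\in[0,1]^n$:
\begin{enumerate}
\item[(4)] $d_H\big(g_\xi(z),f_{k(\xi)}(\phi_\xi(z))\big)\loe2^{1-k(\xi)}\loe t(\phi_\xi(z))$;
\item[(5)] $d_H(g_\xi(z),g_\eta(z'))\goe2^{-k(\xi)}/6$ for all $\eta<\xi$.
\end{enumerate}

These conditions imply (T2). By (1), (4) and Lemma \ref{control}(i), $g_\xi$ takes values in $\Oh$ and is $\alpha$-close to $\phi_\xi$. Suppose that a sequence $g_{\xi_i}(z_i)$ with distinct $\xi_i$ converges in $\Oh$. By (5), each integer occurs only finitely often among the $k(\xi_i)$, so $k(\xi_i)\to\infty$. By (4), $f_{k(\xi_i)}(\phi_{\xi_i}(z_i))$ has the same limit, contrary to the local finiteness proved above. Thus the images of the $g_\xi$ form a locally finite family. They are compact, and pairwise disjoint by (5), so the family is discrete.

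At stage $\xi$, put $\mu=|\xi|+\aleph_0<\kappa$. Let $\mathcal S$ be a dense subset of the union of the images of the $g_\eta$, $\eta<\xi$, with $|\mathcal S|\loe\mu$. Let $\lambda$ be the least cardinal with $2^\lambda>\mu$; it is infinite. Put $c=\min_zt(\phi_\xi(z))>0$.

Take a finite cover $\{V_j\}$ of $[0,1]^n$ by nonempty open sets, a closed shrinking $\{F_j\}$, and sets $A_j'\in\Oh$ such that $d_H(\phi_\xi(z),A_j')<c$ for $z\in V_j$. By Lemma \ref{supply}, there are $r>0$ and $r$-separated sets
$$L_j\subs\bal(A_j',c)\cap X_r\quad\text{with }|L_j|=\lambda.$$
The sets $\bal(G_k,R)$ are disjoint, so for each $j$ at most one $k$ satisfies $|L_j\setminus\bal(G_k,R)|<\lambda$. Choose $k=k(\xi)$ different from these finitely many values, and so large that
$$\delta=2^{-k}\loe\min\{r/8,\,c/2\}.$$

Next choose pairwise disjoint sets $N_j\subs L_j\setminus\bal(G_k,R)$ of cardinality $\lambda$ whose union is $r/2$-separated. This is possible by a recursion of length $\lambda$, since an open ball of radius $r/2$ contains at most one point of each $L_j$. The balls $\bal(x,2\delta)$, $x\in\bigcup_jN_j$, are pairwise disjoint. For $z\in V_j$, Lemma \ref{theta}(i) and (2) give
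$$\bal(N_j,2\delta)\subs\bal(\phi_\xi(z),3c)\setminus G_k\subs f_k(\phi_\xi(z)).$$

By \eqref{annulus}, for each $x\in N_j$ there is $y_x$ with $\delta/3<d(x,y_x)<2\delta/3$. Since $2^\lambda>|\mathcal S|$, we can choose $M_j\subs N_j$ such that
\begin{equation}\label{diagonal}
M_j\ne\{x\in N_j:d(y_x,E)>\delta/6\}\quad\text{for every }E\in\mathcal S.
\end{equation}
Let $g_\xi$ be given by Lemma \ref{isolate}, applied to $f_k\circ\phi_\xi$, the cover $\{V_j\}$, the sets $M_j$ and the radii $\delta_j=\delta$. Then (4) holds.

To check (5), let $z\in F_j$. For $x\in M_j$ we have $g_\xi(z)\cap\bal(x,\delta)=\{x\}$, so $d(y_x,g_\xi(z))\goe\delta/3$. For $x\in N_j\setminus M_j$ we have $y_x\in g_\xi(z)$. By \eqref{diagonal}, for each $E\in\mathcal S$ there is therefore $x\in N_j$ such that $d(y_x,E)$ and $d(y_x,g_\xi(z))$ differ by at least $\delta/6$. Hence $d_H(g_\xi(z),E)\goe\delta/6$, and (5) follows from the density of $\mathcal S$.
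\end{proof}

We now drop the assumption that $A_0$ is wide. Thickening moves all of $\Oh$ away from the sets which are not wide, in the following strong sense.

\begin{lm}\label{push}
For every control function, the closure of $\theta[\Oh]$ in $\Oh$ consists of wide sets.
\end{lm}

\begin{proof}
Let $\theta(A_n)\to E\in\Oh$, where $n\goe1$. By Lemma \ref{control}(ii), $c=\inf_nt(A_n)>0$. We may assume that $d_H(\theta(A_n),E)<c/2$ for all $n$.

Suppose that $E$ is not wide. Then a maximal $c/2$-separated subset $F$ of $E\cap X_{c/2}$ is finite. Each $a\in A_n\cap X_c$ is at distance less than $c/2$ from a point of $E$, and that point lies in $X_c\subs X_{c/2}$ by \eqref{same}. So $A_n\cap X_c\subs\bal(F,c)$. Passing to a subsequence, we may assume that $\{x\in F:d(x,A_n)<c\}$ does not depend on $n$. Then $A_1\cap X_c\subs\bal(A_n,2c)$ for all $n$.

If $a\in A_1\setminus X_c$, then $A_n$ meets the chain component of $a$, by \eqref{same} and $d_H(A_1,A_n)<2R$. That component has diameter at most $c$, so $d(a,A_n)\loe c$. Altogether, $A_1\subs\bal(A_n,2c)$, and hence
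$$\bal(A_1,c)\subs\bal(A_n,3c)\subs\theta(A_n)\quad\text{for all }n.$$
It follows that $\bal(A_1,c)\subs E$. By Lemma \ref{supply} with $\mu=\aleph_0$, the set $E$ is wide, a contradiction.
\end{proof}

The last step is the standard argument for restoring a strong $Z$-set to a Hilbert manifold; cf.\ \cite{To2}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal M$ be the union of all open subsets of $\Oh$ which are $\ell_2(\kappa)$-manifolds. Proposition \ref{wide} can be applied at any wide member of $\Yu$, so $\mathcal M$ contains all wide members of $\Oh$. Fix a control function $\alpha$. By Lemma \ref{push}, there is an open set $\mathcal N$ such that
$$\cl\theta[\Oh]\subs\mathcal N\subs\cl\mathcal N\subs\mathcal M,$$
with closures taken in $\Oh$. Choose a map $\beta\colon\mathcal M\to(0,1)$ with $\beta\loe\alpha/4$ and $\bal_H(E,\beta(E))\subs\mathcal N$ for all $E\in\theta[\Oh]$.

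The manifold $\mathcal M$ satisfies (T1) and (T2) for $\beta$. Compose the maps given by (T1) with $\theta$, and apply (T2) to the maps $\theta\circ\phi_\xi$. The resulting families of images lie in $\mathcal N$, so they are locally finite, respectively discrete, in the whole of $\Oh$. A value $A$ is moved in this way by at most
$$\tfrac12\alpha(A)+\tfrac14\alpha(\theta(A))\loe\tfrac12\alpha(A)+\tfrac38\alpha(A)<\alpha(A).$$
Thus $\Oh$ satisfies (T1) and (T2), and is an $\ell_2(\kappa)$-manifold. Since $A_0\in\Yu$ was arbitrary, so is $\Yu$.
\end{proof}

\section{Open problems}

Complete metrizability in Theorem \ref{main} is automatic when $d$ is complete or $X$ is Polish. We have not analyzed it in the remaining case.

\begin{question}
For which nonseparable spaces $X$ with an incomplete metric is $\cld_H(X)$ completely metrizable?
\end{question}

Our results say nothing about dense subspaces which are not $G_\delta$.

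\begin{question}
What is the topological type of the pair $\pair{\bcl(\Rm)}{\bcl(\Qyu^m)}$, and of the nonseparable components of $\cld_H(\Qyu^m)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHW} R.~D. Anderson, D.~W. Henderson and J.~E. West, \emph{Negligible subsets of infinite-dimensional manifolds}, Compositio Math. 21 (1969), 143--150.

\bibitem{BHS} T. Banakh, I. Hetman and K. Sakai, \emph{Recognizing the topology of the space of closed convex subsets of a Banach space}, arXiv:1112.6374.

\bibitem{BKS} T. Banakh, M. Kurihara and K. Sakai, \emph{Hyperspaces of normed linear spaces with the Attouch--Wets topology}, Set-Valued Anal. 11 (2003), 21--36.

\bibitem{BV1} T. Banakh and R. Voytsitskyy, \emph{Characterizing metric spaces whose hyperspaces are absolute neighborhood retracts}, Topology Appl. 154 (2007), 2009--2025. Theorem numbers refer to arXiv:math/0509395.

\bibitem{BV2} T. Banakh and R. Voytsitskyy, \emph{Characterizing metric spaces whose hyperspaces are homeomorphic to $\ell_2$}, Colloq. Math. 113 (2008), 223--229.

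\bibitem{BZ} T. Banakh and I. Zarichnyy, \emph{Topological groups and convex sets homeomorphic to non-separable Hilbert spaces}, Cent. Eur. J. Math. 6 (2008), 77--86.

\bibitem{BC} A. Barbati and C. Costantini, \emph{On the density of the hyperspace of a metric space}, Comment. Math. Univ. Carolin. 38 (1997), 349--360.

\bibitem{CK} C. Costantini and W. Kubi\'s, \emph{Paths in hyperspaces}, Appl. Gen. Topol. 4 (2003), 377--390.

\bibitem{Cu1} D.~W. Curtis, \emph{Hyperspaces homeomorphic to Hilbert space}, Proc. Amer. Math. Soc. 75 (1979), 126--130.

\bibitem{Cu2} D.~W. Curtis, \emph{Hyperspaces of noncompact metric spaces}, Compositio Math. 40 (1980), 139--152.

\bibitem{CS} D.~W. Curtis and R.~M. Schori, \emph{Hyperspaces of Peano continua are Hilbert cubes}, Fund. Math. 101 (1978), 19--38.

\bibitem{Cut} W.~H. Cutler, \emph{Negligible subsets of infinite-dimensional Fr\'echet manifolds}, Proc. Amer. Math. Soc. 23 (1969), 668--675.

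\bibitem{HS} D.~W. Henderson and R.~M. Schori, \emph{Topological classification of infinite dimensional manifolds by homotopy type}, Bull. Amer. Math. Soc. 76 (1970), 121--124.

\bibitem{Ko} K. Koshino, \emph{On a hyperspace of compact subsets which is homeomorphic to a non-separable Hilbert space}, arXiv:1508.05557.

\bibitem{KS} W. Kubi\'s and K. Sakai, \emph{Hausdorff hyperspaces of $\Rm$ and their dense subspaces}, J. Math. Soc. Japan 60 (2008), 193--217. Statement numbers refer to arXiv:0712.0786.

\bibitem{KSY} W. Kubi\'s, K. Sakai and M. Yaguchi, \emph{Hyperspaces of separable Banach spaces with the Wijsman topology}, Topology Appl. 148 (2005), 7--32.

\bibitem{KuSaY} M. Kurihara, K. Sakai and M. Yaguchi, \emph{Hyperspaces with the Hausdorff metric and uniform ANR's}, J. Math. Soc. Japan 57 (2005), 523--535.

\bibitem{vM} J. van Mill, \emph{A boundary set for the Hilbert cube containing no arcs}, Fund. Math. 118 (1983), 93--102.

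\bibitem{To1} H. Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. 111 (1981), 247--262.

\bibitem{To2} H. Toru\'nczyk, \emph{A correction of two papers concerning Hilbert manifolds}, Fund. Math. 125 (1985), 89--93.

\end{thebibliography}

\end{document}
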